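\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Van}{\operatorname{Van}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Christoffel--Darboux kernels and zeros]{Sharp comparison of Christoffel--Darboux kernels and zeros of multiple orthogonal polynomials}
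\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C05; 33C45; 60B20; 30H35}
\keywords{Multiple orthogonal polynomials, Christoffel--Darboux kernel, zero distribution, polynomial ensembles, Wasserstein distance}

\begin{document}

\begin{abstract}
We compare the measure $\frac1n K_n(x,x)\ud\mu$ with the normalized zero counting measure of the type II multiple orthogonal polynomial. Whenever the kernel $K_n$ defines a point process, their Cauchy transforms differ by at most $16/(n|\Im z|)$. Hence they have the same weak limits, with no assumption on the recurrence coefficients, the supports or the number $r$ of weights. On a fixed interval the largest possible Wasserstein distance between them is of exact order $\sqrt{\log(r+1)}/n$, for all $1\le r\le n$. For general perfect systems the two limits can differ, even if $K_n(x,x)>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

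The orthonormal polynomials $p_0,p_1,\ldots$ of a measure $\mu$ on the real line give rise to two sequences of probability measures. One puts mass $1/n$ at each zero of $p_n$, and the other has density $\frac1n\sum_{k<n}p_k(x)^2$ with respect to $\mu$. For compactly supported $\mu$ the two sequences have the same weak limit points, see \cite{Simon}. In this article we determine how far apart these measures can be for multiple orthogonal polynomials.

Let $\mu$ be a $\sigma$-finite positive Borel measure on $\RR$, and let $w_1,\ldots,w_r$ be real functions with $\int|x^kw_j|\ud\mu<\infty$ for all $k\ge0$. Fix $\vec n\in\NN_0^r$ of size $n=n_1+\ldots+n_r\ge1$. Denote by $\phi_1,\ldots,\phi_n$ the functions
\[
 x^kw_j(x),\qquad 0\le k<n_j,\quad 1\le j\le r,
\]
and by $\Phi$ their span. We write $f\perp\Phi$ if $\int f\phi\ud\mu=0$ for all $\phi\in\Phi$. We always assume that $\vec n$ is \emph{normal}, that is, $\det[\int x^{i-1}\phi_j\ud\mu]_{i,j=1}^n\ne0$. The system is \emph{perfect} if all multi-indices are normal, but we do not require this.

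The \emph{type II multiple orthogonal polynomial} is the monic polynomial $p_n\perp\Phi$ of degree $n$. Let $q_0,\ldots,q_{n-1}\in\Phi$ satisfy $\int x^jq_k\ud\mu=\delta_{j,k}$ for $0\le j,k<n$. The \emph{Christoffel--Darboux kernel} is
\[
 K_n(x,y)=\sum_{j=0}^{n-1}x^jq_j(y).
\]
Any other pair of biorthogonal bases of $\Phi$ and of the space $\PP_{n-1}$ of polynomials of degree less than $n$ gives the same kernel. Counting zeros with multiplicity, we put
\[
 \nu_n=\frac1n\sum_{p_n(z)=0}\delta_z,\qquad \ud\eta_n(x)=\frac1nK_n(x,x)\ud\mu(x).
\]
The question is for which systems and which $f$ one has
\begin{equation}\label{eq:main}
 \lim_{n\to\infty}\bigg|\int f\ud\nu_n-\int f\ud\eta_n\bigg|=0.
\end{equation}

Previous answers rely on the recurrence coefficients. Along a path of multi-indices one has $xp_n=\sum_kJ_{n,k}p_k$ with a Hessenberg matrix $J$. \'Swiderski and Van Assche \cite[Theorem 1.1]{SVA} proved \eqref{eq:main} for polynomials $f$ if every diagonal of $J$ is bounded. Hardy \cite{Hardy2015,Hardy2018} obtained the same conclusion, also for varying weights, under a slow growth condition on the recurrence coefficients. For earlier results of Nevai and of Van Assche in the case $r=1$, see \cite[Section 1.3]{Hardy2015}. To reach continuous $f$, \cite[Corollary 4.2]{SVA} assumes in addition that the supports and the zeros lie in a compact set and that $\eta_n$ has bounded total variation. In all the examples of \cite{SVA}, the last property is deduced from
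\begin{equation}\label{eq:P}\tag{P}
 \det\big[K_n(x_i,x_j)\big]_{i,j=1}^n\ge0\quad\text{for $\mu^{\otimes n}$-a.e. }(x_1,\ldots,x_n).
\end{equation}

Condition \eqref{eq:P} says that $\frac1{n!}\det[K_n(x_i,x_j)]\ud\mu^{\otimes n}$ is a probability measure, the \emph{multiple orthogonal polynomial ensemble} \cite{Kuijlaars}. It holds for Angelesco and AT systems. The choice $r=n$, $\vec n=(1,\ldots,1)$ covers every polynomial ensemble on $\RR$ whose defining functions have finite moments. Our first result is that \eqref{eq:P}, for the single multi-index $\vec n$, makes all the other hypotheses unnecessary.

\begin{theorem}\label{thm:A}
If \eqref{eq:P} holds, then the zeros of $p_n$ are real and
\begin{equation}\label{eq:A}
 \bigg|\int\frac{\ud\eta_n(x)}{z-x}-\int\frac{\ud\nu_n(x)}{z-x}\bigg|\le\frac{16}{n|\Im z|},\qquad z\in\CC\setminus\RR.
\end{equation}
Moreover, $|\int f\ud\nu_n-\int f\ud\eta_n|\le C_f/n$ for $f\in\calC^2_c(\RR)$, where $C_f$ depends only on $f$.

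Suppose that a system satisfying \eqref{eq:P} is given for each $n$, where $\mu$, $r$ and the weights may depend on $n$. Then \eqref{eq:main} holds for all continuous $f$ vanishing at infinity. If one of the sequences $(\nu_n)$, $(\eta_n)$ is tight, it holds for all $f\in\calC_b(\RR)$. In particular, $\nu_n$ converges weakly to a probability measure if and only if $\eta_n$ does, and the limits coincide.
\end{theorem}

Next we find the exact rate. Define the discrepancy
\[
 \xi(t)=n\,(\eta_n-\nu_n)\big((-\infty,t]\big),
\]
and let $\xi_I$ be its mean over an interval $I$. Recall that the Wasserstein distance $W_1(\nu_n,\eta_n)$ is the supremum of $|\int f\ud\nu_n-\int f\ud\eta_n|$ over $1$-Lipschitz $f$, and that it equals $\frac1n\int|\xi|\ud t$.

\begin{theorem}\label{thm:B}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}[(a)]
\item If \eqref{eq:P} holds, then for every bounded interval $I$
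\[
 \frac1{|I|}\int_I|\xi-\xi_I|^2\ud t\le C\log(r+1).
\]
\item If \eqref{eq:P} holds and $\supp(\mu)\subset[\alpha,\beta]$, then
\[
 W_1(\nu_n,\eta_n)\le C(\beta-\alpha)\frac{\sqrt{\log(r+1)}}{n}.
\]
\item For all $1\le r\le n$ there are a measure on $[0,1]$, $r$ non-negative weights and a normal multi-index of size $n$ such that \eqref{eq:P} holds and
\[
 W_1(\nu_n,\eta_n)\ge c\,\frac{\sqrt{\log(r+1)}}{n}.
\]
\end{enumerate}
\end{theorem}

Thus the optimal rate is $1/n$ for a fixed number of weights, and $\sqrt{\log n}/n$ in the class of all polynomial ensembles.

The zeros also describe the random configuration itself. Let $\hat\mu_n=\frac1n\sum_i\delta_{x_i}$, where $(x_1,\ldots,x_n)$ is drawn from the ensemble. Hardy \cite{Hardy2015} proved almost sure convergence of the moments of $\hat\mu_n-\nu_n$ under his growth condition, and Breuer and Duits \cite{BD} proved concentration inequalities for $r=1$. The following statement needs only \eqref{eq:P}.

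\begin{theorem}\label{thm:C}
For every $f\in\calC_c^2(\RR)$ there is $c_f>0$, depending only on $f$, such that \eqref{eq:P} implies
\[
 \bP\bigg(\bigg|\int f\ud\hat\mu_n-\int f\ud\nu_n\bigg|>\frac tn\bigg)\le2^{33}e^{-c_ft},\qquad t>0.
\]
Consequently, for any sequence of ensembles on a common probability space, $\hat\mu_n-\nu_n\to0$ vaguely almost surely.
\end{theorem}

Theorem 1.1 of \cite{SVA} also applies to some kernels which violate \eqref{eq:P}, and we add no positive result for those. However, one cannot omit both \eqref{eq:P} and the hypothesis on $J$, nor can one weaken \eqref{eq:P} to positivity on the diagonal.

\begin{theorem}\label{thm:D}
Let $\mu$ be the arcsine measure on $[-1,1]$. There is a perfect system of two positive continuous weights such that, along the path $\vec n=(n-1,1)$, the zeros of $p_n$ are real, $K_n(x,x)>0$ on $[-1,1]$, and
\[
 \nu_n\xrightarrow{w}\mu,\qquad \eta_{2n}\xrightarrow{w}\Big(1+\frac x{25}\Big)\ud\mu .
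\]
Moreover, \eqref{eq:main} fails for $f(x)=x^2$.
\end{theorem}

Our proofs do not use the matrix $J$. We write $n$ times the difference in \eqref{eq:A} as the logarithmic derivative of a rational function. Condition \eqref{eq:P} forces some related functions to take each real value at most once in the upper half-plane, and then they can be estimated much like univalent functions. The factor $\sqrt{\log(r+1)}$ is an instance of the growth of Bloch functions known from Makarov's work \cite{Makarov}.

The plan of the article is as follows. Section~\ref{sec:2} contains the algebraic consequences of \eqref{eq:P}. Theorems~\ref{thm:A} and~\ref{thm:C} are proved in Section~\ref{sec:3}, and the upper bounds of Theorem~\ref{thm:B} in Section~\ref{sec:4}. In Section~\ref{sec:5} we construct the systems of Theorems~\ref{thm:B}(c) and~\ref{thm:D}. Section~\ref{sec:6} lists some classes to which the results apply.

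\section{Real zeros and the Cauchy transform of the kernel}\label{sec:2}

In Sections~\ref{sec:2}--\ref{sec:4} we assume \eqref{eq:P}, and $\CC_+$ is the open upper half-plane. Put $\Van(x)=\prod_{i<j}(x_j-x_i)$. Since $\det[K_n(x_i,x_j)]=\Van(x)\det[q_{j-1}(x_i)]$, Andr\'eief's identity gives
\begin{equation}\label{eq:And}
 \bE\prod_{i=1}^nh(x_i)=\det\bigg[\int x^jh(x)q_k(x)\ud\mu(x)\bigg]_{j,k=0}^{n-1}
\end{equation}
for $h$ of polynomial growth. We also recall from \cite{Kuijlaars} that
\begin{equation}\label{eq:Heine}
 p_n(z)=\bE\prod_{i=1}^n(z-x_i),\qquad \eta_n=\bE\hat\mu_n.
\end{equation}
In particular $\eta_n$ is a probability measure.

The next lemma is a form of the classical sign change argument; compare \cite[Lemma 3.1]{CD} and the criteria in \cite{KV}.

\begin{lemma}\label{lem:zeros}
Let $Q\not\equiv0$ and $S$ be real polynomials with $S>0$ on $\RR$. If $Q/S\perp\Phi$, then $Q$ has at least $n$ real zeros, counted with multiplicity.
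\end{lemma}

\begin{proof}
Otherwise $Q=Q_1Q_2$ with $0\ne Q_1\in\PP_{n-1}$ and $Q_2>0$ on $\RR$. Take $h=Q_2/S$ in \eqref{eq:And}. The left-hand side is positive. The matrix on the right is singular, because $Q_1h\perp\Phi$. This is a contradiction.
\end{proof}

Thus $p_n$ has only real zeros. By \eqref{eq:Heine} they lie in every closed interval containing $\supp(\mu)$.

The operator $\Pi f(x)=\int K_n(x,y)f(y)\ud\mu(y)$ is the projection onto $\PP_{n-1}$ characterized by $f-\Pi f\perp\Phi$. For non-real $\zeta$ define
\[
 u_\zeta(z)=\frac1{\zeta-z}-\int\frac{K_n(z,y)}{\zeta-y}\ud\mu(y),\qquad F(z,\zeta)=(\zeta-z)u_\zeta(z).
\]
Then $u_\zeta\perp\Phi$, and $F$ is a polynomial of degree at most $n$ in $z$ and is holomorphic in $\zeta$. For $\zeta\in\CC_+$ and $|a|=1$ we also put
\[
 G(z)=(z-\bar\zeta)F(z,\zeta),\qquad G^*(z)=\overline{G(\bar z)},\qquad Q_a=aG+\bar aG^*.
\]

\begin{lemma}\label{lem:F}
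Let $\zeta\in\CC_+$.
\begin{enumerate}[(a)]
\item $F(\zeta,\zeta)=1$ and $\partial_zF(z,\zeta)|_{z=\zeta}=n\int(\zeta-x)^{-1}\ud\eta_n(x)$.
\item $Q_a$ has no zeros in $\CC_+$. For $z\in\CC_+$ we have $|G^*(z)|<|G(z)|$, $F(z,\zeta)\ne0$ and
\begin{equation}\label{eq:refl}
 |F(\bar z,\zeta)|\le|F(z,\zeta)|.
\end{equation}
\item For real $t$, the polynomial $(z-\zeta)(z-\bar\zeta)p_n(z)-tQ_a(z)$ has at most one zero in $\CC_+$, counted with multiplicity.
\item The polynomials $F(\cdot,\zeta)$, $\zeta\in\CC_+$, span a space of dimension at most $r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By definition $F(\zeta,\zeta)=1$, and the derivative equals $\int K_n(\zeta,y)(\zeta-y)^{-1}\ud\mu(y)$. Here $K_n(\zeta,y)$ may be replaced by $K_n(y,y)$. Indeed, $(\zeta^j-y^j)/(\zeta-y)$ has degree less than $j$ in $y$, so it is orthogonal to $q_j$.

(b) The polynomial $Q_a$ is real, has degree at most $n+1$, and $Q_a(\zeta)=a(\zeta-\bar\zeta)\ne0$. On the real line
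\begin{equation}\label{eq:Qa}
 Q_a(x)/|x-\zeta|^2=-2\Re\big(au_\zeta(x)\big)\perp\Phi.
\end{equation}
By Lemma~\ref{lem:zeros} it has at most one non-real zero, hence none. As $a$ is arbitrary, $|G|\ne|G^*|$ throughout $\CC_+$. Since $G^*(\zeta)=0$, we get $|G^*|<|G|$ there, and so $F(z,\zeta)\neq0$. The Schwarz lemma gives $|G^*(z)/G(z)|\le|z-\zeta|/|z-\bar\zeta|$, which is \eqref{eq:refl}.

(c) This real polynomial has degree $n+2$. By \eqref{eq:Qa} and Lemma~\ref{lem:zeros} it has at least $n$ real zeros.

(d) If $0\le k\le n_j-2$, then $(\zeta-x)x^kw_j$ is a linear combination of elements of $\Phi$, so $\int F(x,\zeta)x^kw_j\ud\mu=0$. These are at least $n-r$ conditions on $\PP_n$, and they are linearly independent by normality.
\end{proof}

Let us set
\[
 H_\zeta(z)=\frac{F(z,\zeta)}{p_n(z)},\qquad D(z)=n\int\frac{\ud(\eta_n-\nu_n)(x)}{z-x}.
\]
By Lemma~\ref{lem:F}, the rational function $H_\zeta$ has neither zeros nor poles in $\CC_+$, and
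\begin{equation}\label{eq:D}
 D(\zeta)=\frac{H_\zeta'(\zeta)}{H_\zeta(\zeta)},\qquad\zeta\in\CC_+.
\end{equation}

\section{Weak limit of the Christoffel--Darboux kernel}\label{sec:3}

Let $\omega_z$ be the harmonic measure of $\CC_+$ at $z$. If $f$ is a rational function without zeros or poles in $\CC_+$, then $\log|f|$ is the Poisson integral of its boundary values. We put
\[
 \|f\|_*=\sup_{z\in\CC_+}\int_\RR\bigg|\log\Big|\frac{f(x)}{f(z)}\Big|\bigg|\ud\omega_z(x).
\]
Mapping $\CC_+$ onto the unit disc and estimating the first Fourier coefficient of $\log|f|$, we obtain
\begin{equation}\label{eq:Bloch}
 |f'(z)/f(z)|\le\|f\|_*/\Im z.
\end{equation}

The following lemma is in the spirit of the theorems of Baernstein \cite{Baernstein} and of Hayman and Pommerenke \cite{HP} on bounded mean oscillation.

\begin{lemma}\label{lem:BMO}
Let $f$ be a rational function without zeros or poles in $\CC_+$, and let $\zeta\in\CC_+$. Suppose that $\rho(z)=\frac{z-\zeta}{z-\bar\zeta}f(z)$ takes each positive value at most once in $\CC_+$, counting multiplicity. Then $\|f\|_*\le14.4$.
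\end{lemma}

\begin{proof}
Fix a point of $\CC_+$ and map $\CC_+$ onto the unit disc so that this point goes to $0$. Let $\omega$ be normalized arc length on the circle. After multiplying $f$ by a positive constant we have $|f(0)|=1$. Put
\[
 m=\int\log^+|f|\ud\omega=\int\log^-|f|\ud\omega.
\]
We must show that $m\le7.2$. Note that $|\rho|\le|f|$ in the disc, with equality on the circle.

The upper and lower bounds for the Poisson kernel give $\log|f(z)|\le4m|z|/(1-|z|^2)$. So if $\rho(z)=t\ge2$, then $1/|z|\le1+4m/\log2$. For each $t\geq 2$ there is at most one such $z$, and Jensen's formula yields
\begin{equation}\label{eq:Jensen}
 \int\log|\rho-t|\ud\omega\le\log(1+t)+\log\Big(1+\frac{4m}{\log2}\Big).
\end{equation}
Let $\lambda$ be the arcsine measure of $[2,6]$. If $s=4+v+1/v$ with $|v|\ge1$, then $|s|\le6|v|$ and
\[
 \int\log|s-t|\ud\lambda(t)=\log|v|\ge\log^+|s|-\log6.
\]
Also $\int\log(1+t)\ud\lambda(t)\le\log5$ by concavity. Integrating \eqref{eq:Jensen} against $\lambda$ we find
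\[
 e^m\le30\,(1+4m/\log2),
\]
which is false for $m\ge7.2$.
\end{proof}

\begin{proposition}\label{prop:H}
For every $\zeta\in\CC_+$ we have $\|H_\zeta\|_*\le16$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:F}(b) and (c), Lemma~\ref{lem:BMO} applies to $f_a=(z-\bar\zeta)^2p_n/Q_a$ whenever $|a|=1$. Since $|G^*|\le|G|$ in the closed half-plane, the mean of $\log|Q_a|$ over $a$ equals $\log|G|$ there. Hence the mean of $\log|f_a|$ is $\log|z-\bar\zeta|-\log|H_\zeta|$, and
\[
 \|H_\zeta\|_*\le14.4+\|z-\bar\zeta\|_*.
\]
The conjugate functions $\log|x-\bar\zeta|$ and $\arg(x-\bar\zeta)$ have the same variance with respect to any $\omega_z$, and the second takes values in $(0,\pi)$. So the last term is at most $\pi/2$.
\end{proof}

Integrating \eqref{eq:Bloch} along a segment, we get
\begin{equation}\label{eq:local}
 |H_\zeta(z)/H_\zeta(z_0)|\le2^{16}\qquad\text{if }|z-z_0|\le\tfrac12\Im z_0.
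\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The estimate \eqref{eq:A} follows from \eqref{eq:D}, \eqref{eq:Bloch}, Proposition~\ref{prop:H} and complex conjugation.

For $f\in\calC_c^2(\RR)$ put $\tilde f(x+iy)=(f(x)+iyf'(x))\chi(y)$, where $\chi$ is a fixed smooth cutoff equal to $1$ near $0$. The function $|\bar\partial\tilde f(z)|/|\Im z|$ is bounded and compactly supported. By the Cauchy--Pompeiu formula,
\begin{equation}\label{eq:HS}
 f(t)=\frac1\pi\int_\CC\frac{\bar\partial\tilde f(z)}{t-z}\ud A(z),\qquad t\in\RR,
\end{equation}
where $A$ is area measure. So \eqref{eq:A} gives the bound $C_f/n$ with $C_f=16I_f$, where
\[
 I_f=\frac1\pi\int_\CC\frac{|\bar\partial\tilde f(z)|}{|\Im z|}\ud A(z).
\]
Since $\nu_n$ and $\eta_n$ are probability measures, \eqref{eq:main} extends by uniform approximation to continuous $f$ vanishing at infinity. Testing with cutoff functions shows that tightness of one sequence implies tightness of the other. The remaining assertions follow.
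\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For distinct $z,\zeta\in\CC_+$ we have
\begin{equation}\label{eq:ratio}
 \bE\prod_{i=1}^n\bigg|\frac{z-x_i}{\zeta-x_i}\bigg|^2=\frac{|u_\zeta(z)|^2-|u_\zeta(\bar z)|^2}{|\zeta-z|^{-2}-|\bar\zeta-z|^{-2}}.
\end{equation}
This is a case of the ratio formula in \cite[Theorem 2.3]{ASW}, and we include the short proof. The determinant of the functions $1,t,\ldots,t^{n-1},(\zeta-t)^{-1},(\bar\zeta-t)^{-1}$ at the points $x_1,\ldots,x_n,z,\bar z$ equals
\[
 \Van(x)\prod_i\Big|\frac{z-x_i}{\zeta-x_i}\Big|^2\big(|\zeta-z|^{-2}-|\bar\zeta-z|^{-2}\big).
\]
It does not change if we replace the last two functions by $u_\zeta$ and $u_{\bar\zeta}$. Multiply by $\prod_iq_{i-1}(x_i)$ and integrate. The matrix becomes block triangular, with an identity block of size $n$, and \eqref{eq:ratio} follows.

Let $y=\Im\zeta$ and $\Lambda(z)=\prod_i(z-x_i)/p_n(z)$. Put $U(z)=\log|\Lambda(z)/\Lambda(\zeta)|$. On the circle $|z-\zeta|=y/2$, formulas \eqref{eq:ratio} and \eqref{eq:local} give
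\[
 \bE e^{2U(z)}\le\tfrac98\,|H_\zeta(z)/H_\zeta(\zeta)|^2\le\tfrac98\cdot2^{32}.
\]
Write $\langle\cdot\rangle$ for the mean over this circle. As $U$ is harmonic and $U(\zeta)=0$, we have $\frac y2|\Lambda'(\zeta)/\Lambda(\zeta)|\le2\langle|U|\rangle=4\langle U^+\rangle$. By Jensen's inequality,
\[
 \bE\exp\bigg(\frac{ny}4\bigg|\int\frac{\ud(\hat\mu_n-\nu_n)(x)}{\zeta-x}\bigg|\bigg)\le1+\bE\langle e^{2U}\rangle\le2^{33}.
\]
For $f\not\equiv0$, formula \eqref{eq:HS} and Jensen's inequality now give
\[
 \bE\exp\Big(\frac n{4I_f}\Big|\int f\ud(\hat\mu_n-\nu_n)\Big|\Big)\le2^{33}.
\]
This proves the tail bound. The last assertion follows from the Borel--Cantelli lemma, applied to a countable uniformly dense family of functions $f$.
\end{proof}

\section{The rate of convergence}\label{sec:4}

Put $R=r+1\ge2$. In this section $C$ denotes absolute constants, which may change from line to line. Let $Z_t$ be planar Brownian motion and $\tau$ its exit time from $\CC_+$. We write $\bP_z$ and $\bE_z$ when it starts at $z$. The standard facts about it that we use can be found in \cite{Durrett}.

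Extend $\xi$ to $\CC_+$ by the Poisson integral. Integration by parts gives $D(z)=-\int\xi(t)(z-t)^{-2}\ud t$, so $|\nabla\xi|=|D|/\pi$. By It\^o's formula,
\begin{equation}\label{eq:energy}
 \mathcal E(z):=\bE_z\int_0^\tau|D(Z_t)|^2\ud t=\pi^2\int_\RR|\xi-\xi(z)|^2\ud\omega_z.
\end{equation}
Since $|\xi|\le n$, the number $M=\sup_{z\in\CC_+}\mathcal E(z)$ is finite.

\begin{proposition}\label{prop:M}
We have $M\le C\log R$.
\end{proposition}

The idea is that \eqref{eq:A} allows a bounded contribution from each dyadic scale, while all the scales below $R^{-C}$ together contribute only $O(\log R)$.

\begin{proof}
Our hypotheses and the value of $M$ are invariant under increasing affine changes of the variable. So it is enough to prove
\begin{equation}\label{eq:goal}
 \mathcal E(i)\le C\log R+M/2.
\end{equation}

\emph{Step 1: a basis.} Let $h_\zeta=H_\zeta/H_\zeta(i)$ for $\zeta\in\CC_+$. By Lemma~\ref{lem:F}(d) these functions span a space of dimension $d\le R$, and by \eqref{eq:local} they form a bounded subset of it. Choose $h_k=h_{\zeta_k}$, $1\le k\le d$, whose determinant (in a fixed basis) is in modulus at least half the supremum over all such choices. By Cramer's rule,
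\begin{equation}\label{eq:basis}
 h_\zeta=\sum_{k=1}^dc_k(\zeta)h_k,\qquad|c_k(\zeta)|\le2.
\end{equation}
The function
\[
 g(\zeta)=h_\zeta(\zeta)=\frac{p_n(i)}{p_n(\zeta)F(i,\zeta)}
\]
is holomorphic and zero-free in $\CC_+$, with $g(i)=1$ and $|g|\le2\sum_k|h_k|$.

\emph{Step 2: a region in which the path is likely to stay.} Choose the integer $m$ with $10R\le2^m<20R$, and put
\[
 \Lambda=e^{32m},\qquad\Lambda_1=2R\Lambda,\qquad\kappa=\frac1{30R},\qquad L=\frac{14\Lambda}\kappa,\qquad\epsilon=\frac{\Lambda_1^{-9}}{28R}.
\]
All these numbers lie between $R^{-C}$ and $R^C$. Let $\delta>0$, to be fixed in Step 5, satisfy
\begin{equation}\label{eq:delta}
 20\delta\le\kappa,\qquad40RL\delta\le\Lambda_1^{-9}.
\end{equation}
Let $\Omega$ be the open set of all $z\in\CC_+$ such that
\[
 \Im z<20\delta,\quad|\Re z|<11,\quad|g(z)|>\Lambda_1^{-9},\quad|z-\zeta_k|>\kappa,\quad|h_k(z)|<\Lambda\quad(1\le k\le d).
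\]
Start the Brownian motion at $i$. Let $\sigma_0$ be the first time that $\Im Z_t=\delta$, and let $\sigma\le\tau$ be the first time $t\ge\sigma_0$ with $Z_t\notin\Omega$. We claim that
\begin{equation}\label{eq:half}
 \bP_i(\sigma<\tau)\le1/2.
\end{equation}
Put $X=\Re Z_{\sigma_0}$. If $\sigma<\tau$, then one of the following five events occurs, and each has probability at most $1/10$.
\begin{enumerate}[(i)]
\item Some $|h_k(Z_t)|$ reaches $\Lambda$ before time $\tau$. By Proposition~\ref{prop:H} and Doob's inequality, from any starting point the martingale $\log|h_k(Z_t)|$ moves by $32$ with probability at most $1/2$. By the strong Markov property it moves by $32m$ with probability at most $2^{-m}\le1/(10R)$.
\item $|g(Z_t)|$ reaches $\Lambda_1^{-9}$ before time $\tau$ and before (i) occurs. Up to that time $\log(\Lambda_1/|g(Z_t)|)$ is a non-negative local martingale, and it would have to reach ten times its initial value.
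\item $|X|\ge10$. Here we use that $X$ has the Cauchy distribution with scale $1-\delta$.
\item $|X-\Re\zeta_k|\le2\kappa$ for some $k$. Here we use that the density of $X$ is at most $2/\pi$.
\item Between the times $\sigma_0$ and $\tau$ the path leaves the disc $|z-X|<20\delta$. This has probability $\frac4\pi\arctan\frac1{20}$.
\end{enumerate}
This proves \eqref{eq:half}.

\emph{Step 3: an area estimate.} Write $h_k=\ell_k\psi_k$ with $\ell_k(z)=(\zeta_k-z)/|\zeta_k+i|$, so that $\psi_k$ is a non-zero constant multiple of $u_{\zeta_k}/p_n$. On $\Omega$ we have $|z+i|<13$. Hence $\kappa/14\le|\ell_k|\le14$ and $|\ell_k'|\le1$ there, and by \eqref{eq:refl}
\begin{equation}\label{eq:psi}
 |\psi_k(\bar z)|<|\psi_k(z)|\le L,\qquad z\in\Omega.
\end{equation}
Decompose $\psi_k=f_{2k-1}+if_{2k}$, where the $f_j$ are rational functions with real coefficients. By \eqref{eq:psi}, $|f_j|\le L$ on $\Omega$. Let $\vec f=(f_1,\ldots,f_{2d})$, $\vec v=(v_1,\ldots,v_{2d})=\Im\vec f$ and $v=|\vec v|$. Then
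\begin{equation}\label{eq:v}
 v_{2k-1}(z)+iv_{2k}(z)=\frac{\psi_k(z)-\psi_k(\bar z)}{2i}.
\end{equation}
So $0<v\le\sqrt{2d}\,L$ on $\Omega$, by \eqref{eq:psi}. At each point of $\Omega$ take the orthogonal decomposition in $\CC^{2d}$
\[
 \vec f\,'=\gamma\vec v+\vec N,\qquad\gamma\in\CC,\quad\vec N\perp\vec v.
\]
We claim that
\begin{equation}\label{eq:area}
 \int_\Omega\frac{|\vec N|^2}v\ud A\le64d^2L.
\end{equation}

Let $\Omega_j$ be the part of $\Omega$ where $|v_j|=\max_l|v_l|$. Fix $j$ and $k$. Where $v_j\neq0$, define the real functions $a=v_k/v_j$ and $b=f_k-af_j$. The map $z\mapsto(a,b)$ sends $\Omega_j$ into $[-1,1]\times[-2L,2L]$. Differentiation gives $(f_k'-af_j')\ud z=f_j\ud a+\ud b$, so its Jacobian has modulus $|f_k'-af_j'|^2/|v_j|$.

The preimages of a fixed pair $(a,b)$ are zeros of $f_k-af_j-b$. This function has the form $Q/(Sp_n)$, where $S>0$ on $\RR$, $\deg S=4$, $Q$ is real, $\deg Q\le n+4$ and $Q/S\perp\Phi$. Moreover $Q\equiv0$ for at most one pair $(a,b)$. By Lemma~\ref{lem:zeros}, every other pair has at most two preimages. The area formula therefore gives
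\[
 \int_{\Omega_j}\frac{|f_k'-(v_k/v_j)f_j'|^2}{|v_j|}\ud A\le16L.
\]
On $\Omega_j$ we have $|\vec N|\le|\vec f\,'-(f_j'/v_j)\vec v|$ and $v\ge|v_j|$. Summing over $j$ and $k$ proves \eqref{eq:area}.

\emph{Step 4: a pointwise bound for $D$.} Let $\zeta\in\Omega$. Unless indicated otherwise, all functions are evaluated at $\zeta$. By \eqref{eq:D} and \eqref{eq:basis},
\[
 gD=\sum_kc_k(\ell_k\psi_k)'=\gamma T+\sum_kc_k\big(\ell_k'\psi_k+\ell_k(N_{2k-1}+iN_{2k})\big),
\]
where $T=\sum_kc_k\ell_k(v_{2k-1}+iv_{2k})$. We estimate $T$ in two ways. First, $|T|\le28Rv\le|g|v/\epsilon$. Second, by \eqref{eq:v} and \eqref{eq:basis},
\[
 2iT=h_\zeta(\zeta)-h_\zeta(\bar\zeta)-\sum_kc_k\big(\ell_k(\zeta)-\ell_k(\bar\zeta)\big)\psi_k(\bar\zeta).
\]
By \eqref{eq:refl} we have $|h_\zeta(\bar\zeta)|\le|h_\zeta(\zeta)|=|g|$. So \eqref{eq:psi} and \eqref{eq:delta} give $|T|\le|g|+2RL\Im\zeta\le2|g|$. Altogether $|T/g|\le\min(2,v/\epsilon)\le3v/(v+\epsilon)$. Since $v\le R^C$ and $1/|g|\le R^C$, it follows that
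\begin{equation}\label{eq:point}
 |D|^2\le18\frac{|\gamma|^2v^2}{(v+\epsilon)^2}+R^C\Big(1+\frac{|\vec N|^2}v\Big)\qquad\text{on }\Omega.
\end{equation}

\emph{Step 5: conclusion.} The vector $\vec v$ is harmonic, so $\Delta(v^2)=2|\gamma|^2v^2+2|\vec N|^2$. Also $|\nabla v|=|\gamma|v$. Hence $\Delta v=|\vec N|^2/v$ and
\[
 \frac{|\gamma|^2v^2}{(v+\epsilon)^2}=-\Delta\log(v+\epsilon)+\frac{|\vec N|^2}{v(v+\epsilon)}.
\]
The oscillation of $\log(v+\epsilon)$ on $\Omega$ is at most $C\log R$. Apply It\^o's formula to this function from time $\sigma_0$ up to the exit times from compact subsets of $\Omega$, and pass to the limit by monotone convergence. Together with \eqref{eq:point} this gives
\[
 \bE_i\int_{\sigma_0}^\sigma|D(Z_t)|^2\ud t\le C\log R+R^C\int_\Omega\Big(1+\frac{|\vec N|^2}v\Big)\log\Big|\frac{z+i}{z-i}\Big|\ud A(z),
\]
because $\frac1\pi\log|\frac{z+i}{z-i}|$ is the expected occupation density of the path. On $\Omega$ the logarithm is at most $C\delta$. By \eqref{eq:area} the last term is at most $R^C\delta$, with $C$ independent of $\delta$. We now take $\delta=R^{-C_1}$, where the absolute constant $C_1$ is so large that \eqref{eq:delta} holds and this term is at most $1$.

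The process $\Im Z_t$, $t<\tau$, has expected occupation density $2\min(y,1)$. So by \eqref{eq:A},
\[
 \bE_i\int_0^{\sigma_0}|D(Z_t)|^2\ud t\le512\int_\delta^\infty\frac{\min(y,1)}{y^2}\ud y\le C\log R.
\]
Finally, $\bE_i\int_\sigma^\tau|D(Z_t)|^2\ud t\le M/2$ by \eqref{eq:half} and the strong Markov property. Adding the three contributions proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(a) and (b)]
Let $z$ lie at height $|I|/2$ above the centre of $I$. The density of $\omega_z$ is at least $1/(\pi|I|)$ on $I$, so (a) follows from \eqref{eq:energy} and Proposition~\ref{prop:M}.

For (b), take $I\supset[\alpha,\beta]$ of length $2(\beta-\alpha)$. Since $\xi$ vanishes on half of $I$, part (a) gives $\xi_I^2\le C\log R$, and then $\int\xi^2\ud t\le C(\beta-\alpha)\log R$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Optimality}\label{sec:5}

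In this section $T_k$ is the Chebyshev polynomial, $T_k(\cos\theta)=\cos k\theta$. For the arcsine measure on $[-1,1]$ and $r=1$, the diagonal of the kernel is
\begin{equation}\label{eq:Cheb}
 K_n^0(x,x)=1+2\sum_{k=1}^{n-1}T_k(x)^2=n+\sum_{k=1}^{n-1}T_{2k}(x).
\end{equation}

\subsection{The lower bound for the rate}
We construct an ensemble from the conformal welding of a Jordan curve. Its discrepancy turns out to be essentially the argument of the derivative of the exterior conformal map. We then make this argument a lacunary sum, as is customary in the theory of univalent functions.

We use Becker's criterion \cite{Becker}: a function $s(z)=z+b_0+b_1/z+\ldots$, holomorphic for $|z|>1$, is univalent there if $(|z|^2-1)|zs''(z)/s'(z)|\le1$.

\begin{proposition}\label{prop:lower}
For all sufficiently large $n$ there is a system of $r=n$ positive weights on $[-1,1]$ such that $\vec n=(1,\ldots,1)$ is normal, \eqref{eq:P} holds, and $\int|\xi|\ud t\ge c\sqrt{\log n}$.
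\end{proposition}

\begin{proof}
\emph{The curve.} Let $m$ be the largest integer with $2^{2m+1}\le n$, and put $N=2^m$. Let $s$ be the odd Laurent polynomial with
\[
 s'(z)=\prod_{j=1}^m\Big(1+\tfrac16z^{-2^j}\Big).
\]
Its coefficients are real, and it contains no power below $z^{-2N}$. With $q=|z|^{-2}<1$ we have
\[
 (|z|^2-1)\Big|\frac{zs''(z)}{s'(z)}\Big|\le\frac{1-q}{5q}\sum_{j\ge1}2^jq^{2^{j-1}}\le\frac{1-q}{5q}\cdot\frac{4q}{1-q}=\frac45.
\]
By continuity, Becker's criterion also holds for $s(\varrho z)/\varrho$ with some $\varrho<1$. So $s$ maps the unit circle onto an analytic Jordan curve, symmetric about $\RR$, which meets $\RR$ only at $s(\pm1)$.

Let $\Psi$ map the unit disc conformally onto the interior of this curve, with $\Psi(\bar z)=\overline{\Psi(z)}$ and $\Psi(1)=s(1)$. The equations $s(e^{i\theta})=\Psi(e^{i\varphi})$ and $\varphi(0)=0$ define an odd, increasing, real analytic diffeomorphism $\varphi=\varphi(\theta)$ of $\RR$, for which $\theta-\varphi$ is $2\pi$-periodic. Write $\theta-\varphi=\sum_{k\ge1}a_k\sin k\varphi$ and $h(z)=\sum_{k\ge1}a_kz^k$. Then $h$ is holomorphic in the closed disc, and
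\begin{equation}\label{eq:weld}
 e^{in\theta}e^{n\Re h(z)}=z^ne^{nh(z)},\qquad z=e^{i\varphi}.
\end{equation}

\emph{The ensemble.} For $\theta\in[0,\pi]$ put $x=\cos\theta$ and $y=\cos\varphi$. Let $\mu$ be the image on the $x$-axis of the measure $e^{n\Re h(e^{i\varphi})}\ud\varphi$ on $[0,\pi]$, and let $w_j=(2+y)^{j-1}$ for $1\le j\le n$. Then $\Phi$ is spanned by $\cos j\varphi$, $0\le j<n$. As $y$ is a strictly increasing function of $x$, we have $\Van(x)\Van(y)>0$ almost everywhere. This gives normality and \eqref{eq:P}.

For every real polynomial $P$,
\begin{equation}\label{eq:orth}
 \Re\big[e^{in\theta}P(s(e^{i\theta}))\big]\perp\Phi.
\end{equation}
Indeed, by symmetry and \eqref{eq:weld}, its $\mu$-integral against $\cos j\varphi$ equals
\[
 \frac14\int_{-\pi}^\pi z^n(z^j+z^{-j})e^{nh(z)}P(\Psi(z))\ud\varphi,\qquad z=e^{i\varphi},
\]
and this vanishes for $0\le j<n$.

\emph{The moments.} Taking $P=1$ in \eqref{eq:orth} shows that $p_n$ is a multiple of $T_n$. Hence $\int T_\ell\ud\nu_n=0$ for $0<\ell<2n$.

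Next let $P_k$ be the Faber polynomials of $s$, and let $b_{k,l}/k$ be its Grunsky coefficients \cite[Chapter 3]{Pommerenke}. Thus $b_{0,l}=0$ and
\[
 P_k(s(z))=z^k+\sum_{l\ge1}b_{k,l}z^{-l},\qquad\log\frac{s(\zeta)-s(z)}{\zeta-z}=-\sum_{k,l\ge1}\frac{b_{k,l}}k\zeta^{-k}z^{-l}.
\]
Write $\log s'(z)=\sum_{\ell\ge1}\lambda_\ell z^{-\ell}$. The numbers $b_{k,l}/k$ are symmetric in $k,l\geq 1$, so setting $\zeta=z$ gives
\begin{equation}\label{eq:Grunsky}
 \sum_{k+l=\ell}b_{k,l}=-\frac\ell2\lambda_\ell.
\end{equation}
We have $b_{k,l}=0$ for $l>2Nk$, and $2N^2\le n$. So \eqref{eq:orth} with $P=P_k$ shows that
\[
 \Pi T_{n+k}=-\sum_{l=1}^nb_{k,l}T_{n-l},\qquad0\le k\le N.
\]

Let $1\le\ell\le N$. The number $n\int T_\ell\ud\eta_n$ is the trace of the map $p\mapsto\Pi(T_\ell p)$ on $\PP_{n-1}$. We compute it in the basis $T_0,\ldots,T_{n-1}$, using $2T_\ell T_j=T_{|j-\ell|}+T_{j+\ell}$. The first summand contributes only for $j=\ell/2$. The second contributes only for $j+\ell=n+k$ with $0\le k<\ell$, and then the coefficient of $T_j$ in $\Pi T_{j+\ell}$ is $-b_{k,\ell-k}$. By \eqref{eq:Grunsky},
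\begin{equation}\label{eq:moments}
 n\int T_\ell\ud(\eta_n-\nu_n)=\frac12\mathbf 1_{\{\ell\text{ even}\}}+\frac\ell4\lambda_\ell,\qquad1\le\ell\le N.
\end{equation}

\emph{The discrepancy.} Extend $\tilde\xi(\theta)=\xi(\cos\theta)$ from $(0,\pi)$ to an odd $2\pi$-periodic function. Integration by parts shows that the left-hand side of \eqref{eq:moments} equals $-\ell\int_0^\pi\tilde\xi(\theta)\sin\ell\theta\ud\theta$. Hence $2\pi\tilde\xi$ has the same Fourier coefficients of order at most $N$ as $Y+B$, where
\[
 Y(\theta)=\Im\log s'(e^{i\theta}),\qquad B(\theta)=-\sum_{k\ge1}\frac{\sin2k\theta}k,\qquad|B|\le\frac\pi2.
\]
So $2\pi\tilde\xi\sin\theta$ and $(Y+B)\sin\theta$ have the same Fej\'er mean of degree $N-1$. Taking this mean is a contraction in $L^1$, and it changes a smooth function $u$ by at most $\|u'\|_2/N$ in $L^2$. Since $|Y|+|Y'|\le CN$, we obtain
\begin{equation}\label{eq:L1}
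 4\pi\int_{-1}^1|\xi|\ud t=2\pi\int_{-\pi}^\pi|\tilde\xi(\theta)\sin\theta|\ud\theta\ge\int_{-\pi}^\pi|Y(\theta)\sin\theta|\ud\theta-C.
\end{equation}

Finally,
\[
 Y(\theta)=\sum_{p\ge1}\frac{(-1)^p}{p\,6^p}S(p\theta),\qquad S(\theta)=\sum_{j=1}^m\sin2^j\theta.
\]
The $L^2$ and $L^4$ norms of the lacunary sum $S$ are both comparable to $\sqrt m$, see \cite[Chapter V, \S8]{Zygmund}. Therefore $\|Y\|_2\ge(\frac16-\frac1{30})\|S\|_2\ge c\sqrt m$ and $\|Y\|_4\le C\sqrt m$. By the Paley--Zygmund inequality, $|Y|\ge c\sqrt m$ on a set whose measure is bounded below by an absolute constant. The integral of $|\sin\theta|$ over such a set is also bounded below. So the right-hand side of \eqref{eq:L1} is at least $c\sqrt m-C$, and $m$ is comparable to $\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(c)]
By an affine change of variable it suffices to find systems on $[-1,2]$.

For bounded $r$, take the arcsine measure, $w_j=1$ and $\vec n=(n,0,\ldots,0)$. By \eqref{eq:Cheb}, $n\int T_2\ud(\eta_n-\nu_n)\ge1/2$. Hence $W_1(\nu_n,\eta_n)\ge1/(8n)$.

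For large $r\le n$, start from the system of Proposition~\ref{prop:lower} with $r-1$ particles and measure $\mu$. Choose distinct points $t_1,\ldots,t_{n-r+1}\in(1,2]$ and replace $\mu$ by
\[
 \frac{\ud\mu(x)}{\prod_j(t_j-x)}+\sum_j\delta_{t_j}.
\]
Extend the old weights by zero, let $w_r$ be the indicator function of $(1,2]$, and take $\vec n=(1,\ldots,1,n-r+1)$. The product $\Van(x)\det[\phi_j(x_i)]$ vanishes unless every $t_j$ is occupied once. In that case it is a fixed non-zero multiple of the old product times $\prod_{i,j}(t_j-x_i)$, where $x_i$ runs over the remaining points. So $\vec n$ is normal, \eqref{eq:P} holds, and the new ensemble is the old one together with the deterministic points $t_j$. By \eqref{eq:Heine} the function $\xi$ is unchanged. Thus $nW_1(\nu_n,\eta_n)\ge c\sqrt{\log(r-1)}$.
\end{proof}

\subsection{The role of positivity}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
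Let $\varepsilon=1/25$ and $c_0=1$. Choose $c_1,c_2,\ldots$ algebraically independent over $\mathbb Q$ such that the ratios $\varrho_k=c_k/c_{k-1}$ satisfy
\[
 0<\varrho_k\le\varepsilon k^{-2}\quad(k\text{ odd}),\qquad\varepsilon k\le\varrho_k\le\varepsilon(k+1)\quad(k\text{ even}).
\]
Put $t_n=\sum_{k\ge n}c_k/c_{n-1}$. For odd $k$ we have $\varrho_k\varrho_{k+1}\le3\varepsilon^2/k$. Hence $t_n\le2\varepsilon/n$ for odd $n$, and $t_n=\varrho_n(1+t_{n+1})\le2\varepsilon n$ for even $n$. So the weights
\[
 w_1=1,\qquad w_2=1+2\sum_{k\ge1}c_kT_k
\]
are continuous and positive.

The moment determinant of any multi-index is a polynomial in the $c_k$ with rational coefficients. It is not the zero polynomial, because it does not vanish when $w_2$ is a multiple of $e^x$. Hence the system is perfect.

For $\vec n=(n-1,1)$ the space $\Phi$ is spanned by $\PP_{n-2}$ and $w_2$. The orthogonality of the Chebyshev polynomials shows that $p_n$ is a multiple of $T_n-\varrho_nT_{n-1}$, and that
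\[
 K_n(x,x)=K_n^0(x,x)+2T_{n-1}(x)\sum_{k\ge n}\frac{c_k}{c_{n-1}}T_k(x).
\]
Since $T_k^2+T_{2k}^2\ge7/16$, we have $K_n^0(x,x)\ge n/5$. Thus $K_n(x,x)\ge n/5-4\varepsilon n>0$. For even $n$,
\[
 K_n(x,x)=K_n^0(x,x)+\varrho_n\big(x+T_{2n-1}(x)\big)+O(1),
\]
which together with \eqref{eq:Cheb} gives $\eta_{2n}\xrightarrow{w}(1+\varepsilon x)\ud\mu$.

On the other hand, $p_n$ changes sign between any two consecutive zeros of $T_n$. So its zeros are real and $\nu_n\xrightarrow{w}\mu$. The zeros sum to $\varrho_n/2$ for $n\geq 2$, and by symmetry the $n-1$ zeros just located have a bounded sum. So the remaining zero is $\varrho_n/2+O(1)$. Therefore $\int x^2\ud\nu_{2n}\to\infty$, whereas $\int x^2\ud\eta_{2n}\le1$.
\end{proof}

\section{Examples}\label{sec:6}

By Andr\'eief's identity, normality and \eqref{eq:P} hold together if and only if $\Van(x)\det[\phi_j(x_i)]$ has one sign almost everywhere and is not almost everywhere zero. This is easy to check in the standard classes, see \cite[Section 4]{Kuijlaars}.

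\subsection{Angelesco systems}
Let the positive measures $w_j\ud\mu$ have infinite supports lying in pairwise disjoint intervals. For ordered points, $\det[\phi_j(x_i)]$ is zero or factors into Vandermonde determinants and weights, so \eqref{eq:P} holds. Theorems~\ref{thm:A}, \ref{thm:B}(a) and~\ref{thm:C} apply to every multi-index. The intervals may be unbounded, and their number and position may depend on $n$. If they lie in a fixed compact set and $r$ is fixed, then $W_1(\nu_n,\eta_n)=O(1/n)$ without any regularity of the measures.

\subsection{AT systems}
If $\phi_1,\ldots,\phi_n$ form a continuous Chebyshev system on an interval carrying $\mu$, and $\supp(\mu)$ is infinite, then \eqref{eq:P} holds. For Nikishin systems and Jacobi--Pi\~neiro polynomials with fixed $r$, Theorem~\ref{thm:B} adds the rate $O(1/n)$ to the convergence proved in \cite[Section 6]{SVA}. Theorems~\ref{thm:A} and~\ref{thm:C} also cover multiple Hermite and multiple Laguerre polynomials under any rescaling. With $r=n$ they cover the ensembles $\Van(x)\Van(\psi(x))\ud\mu^{\otimes n}$ for any strictly increasing $\psi$, provided that the moments are finite.

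\subsection{Matrices with an external source}
Consider Hermitian $n\times n$ matrices $X$ with density proportional to $\exp(-\operatorname{tr}(V_n(X)-A_nX))$. Here $A_n$ is Hermitian, with distinct eigenvalues $a_j$ of multiplicities $n_j$, and we assume only that the functions $e^{-V_n(x)+a_jx}$ have finite moments. The eigenvalues of $X$ form the ensemble with $\ud\mu=e^{-V_n}\ud x$ and $w_j=e^{a_jx}$, and $p_n(z)=\bE\det(z-X)$, see \cite{BK}. By Theorem~\ref{thm:C}, the empirical spectral measure converges weakly almost surely to a probability measure $\nu$ if and only if the zero counting measure of $\bE\det(z-X)$ converges weakly to $\nu$. No further condition on $V_n$ or $A_n$ is needed.

\end{document}
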